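\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Ces\`aro operator minus identity and Hausdorff matrices]{Norms of the Ces\`aro operator minus identity and of Hausdorff matrices on power-weighted $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $C$ be the Ces\`aro operator and $1<p<\infty$. The norm of $C-I$ on $\ell^p$ with weight $n^\alpha$ is found for every $\alpha$ for which it is finite. The case $\alpha=0$ is a theorem of G. Sinnamon. When $\alpha\ge0$, the norm of $C-\lambda I$ is found for every complex $\lambda$. The agreement between discrete and continuous norms, known for $C-I$, is shown to hold for every Hausdorff matrix, with no positivity assumption, exactly when $0\le\alpha\le p$.
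\end{abstract}

\maketitle

The Ces\`aro averages of a sequence $x$ and the Hardy averages of a function $f$ are
\[
(Cx)_n=\frac1n\sum_{k=1}^nx_k\quad\mbox{and}\quad Pf(t)=\frac1t\int_0^tf.
\]
Let $1<p<\infty$. Bennett \cite[Problem 10.5]{GB} asked for the norm of $C-I$ on $\ell^p$. Building on work of Jameson \cite{J}, Sinnamon \cite{Sin} proved that it is $1/(p-1)$ for $p\le2$ and $m_p^{-1/p}$ for $p>2$, where $m_p=\min_{0\le t\le1/2}(pt^{p-1}+(1-t)^p-t^p)$. He observed that these numbers are also the norms of $P-I$ on $L^p(0,\infty)$. We strengthen both the formula and the observation.

Write $\ell^p_\alpha$ and $L^p_\alpha$ for the spaces with norms $(\sum n^\alpha|x_n|^p)^{1/p}$ and $(\int t^\alpha|f(t)|^p\,dt)^{1/p}$. If $\alpha\ge p-1$, then $C-I$ maps the first unit vector out of $\ell^p_\alpha$. Theorem \ref{main} settles all other cases: If $\alpha<p-1$ and $\gamma=1-(1+\alpha)/p$, then
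\begin{equation}\label{formula}
\|C-I\|_{\ell^p_\alpha}^p=\sup_{u<\gamma<v}\frac{(v-\gamma)|1-u|^p+(\gamma-u)|1-v|^p}{(v-\gamma)|u|^p+(\gamma-u)|v|^p}.
\end{equation}
For $0\le\alpha<p-1$ the same theorem gives $\|C-\lambda I\|_{\ell^p_\alpha}$ for all $\lambda\in\mathbb C$. Corollary \ref{four} evaluates \eqref{formula} in radicals when $p=4$ and $\alpha\le1$.

For an arbitrary complex sequence $\mu=(\mu_j)_{j\ge0}$, let $H_\mu$ be the Hausdorff matrix with diagonal $\mu$, and let $M_\mu$ be the linear map on polynomials that takes $t^j$ to $\mu_jt^j$. In Theorems \ref{transfer} and \ref{range} we show that if $0\le\alpha\le p$, then
\begin{equation}\label{equal}
\|H_\mu\|_{\ell^p_\alpha}=\|M_\mu\|_{L^p_\alpha(0,1)}\quad\mbox{for every }\mu,
\end{equation}
infinite values included, and that \eqref{equal} is false for every other $\alpha>-1$. (For $\alpha\le-1$ the polynomials are not contained in $L^p_\alpha(0,1)$.) In particular, every polynomial in $C$ has the same norm on $\ell^p$ as the corresponding polynomial in $P$ has on $L^p$. Because \eqref{equal} fails for $\alpha<0$, that part of \eqref{formula} needs separate arguments. They are given in Theorems \ref{large} and \ref{small}.

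The closest earlier work is on the continuous side. Strzelecki proved that the right-hand side of \eqref{formula} is $\|P-I\|^p_{L^p_\alpha(0,\infty)}$, and also treated $P-\lambda I$ for real $\lambda$. See \cite[Theorem 1.1]{S17} and \cite[Theorem 2.1]{S20}. The two-point supremum, the affine bound in Lemma \ref{line}, and the test functions that we discretize in Theorem \ref{main} are adapted from these papers. Reducing the discrete problem to a telescoping inequality is the method of \cite{J} and \cite{Sin}. For sequences, weighted norms of $C-I$ at the end-point indices were found by Barza, Demissie and Sinnamon \cite{BDS}. Unweighted norms on cones of nonnegative and of monotone sequences are also known; see Ben Said and Gogatishvili \cite{BG} and their references.

For $\alpha=0$, two cases of \eqref{equal} are classical. Hardy \cite{H} found the norm of $H_\mu$ when $\mu$ is the moment sequence of a positive measure, and the case $p=2$ is essentially the description of the commutant of $C$ by Shields and Wallen \cite{SW}. Our proof is a transference argument in the spirit of Coifman and Weiss \cite{CW}. Their principle, combined with a dilation theorem such as Fendler's \cite{F}, is another route to the upper bound when $\mu$ is the moment sequence of a suitably integrable complex measure. We use an explicit dilation, which requires no representing measure and, for $\alpha=0$, preserves monotonicity.

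Throughout, $1<p<\infty$ and $p'=p/(p-1)$. We use the standard fact that a real operator has the same norm on real and on complex Lebesgue spaces.

We begin by describing Hausdorff matrices through Bernstein polynomials. Set
\[
b_{n,k}(t)=\binom{n-1}{k-1}t^{k-1}(1-t)^{n-k},\quad B_nx=\sum_{k=1}^nx_kb_{n,k},\quad (H_\mu x)_n=(M_\mu B_nx)(1).
\]
Expanding $(1-t)^{n-k}$ shows that $H_\mu$ is the usual lower triangular Hausdorff matrix, indexed from $1$. If $e^{(j)}_k=\binom{k-1}j$, then $B_ne^{(j)}=\binom{n-1}jt^j$, so
\begin{equation}\label{eigen}
H_\mu e^{(j)}=\mu_je^{(j)},\quad j=0,1,\dots.
\end{equation}
The choice $\mu_j=1/(j+1)$ gives $M_\mu=P$ and $H_\mu=C$. A lower triangular matrix is determined by its action on the $e^{(j)}$. Hence, for any polynomial $\varphi$, the choice $\mu_j=\varphi(1/(j+1))$ gives $M_\mu=\varphi(P)$ and $H_\mu=\varphi(C)$.

The dilation comes from a pure death process, whose transition probabilities form a generalized Euler matrix of the kind considered by Endl \cite{E}.

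\begin{lemma}\label{chain} Let $c\ge0$ and $d_n=\Gamma(n+c)/\Gamma(n)$. Consider the continuous-time Markov chain on $\{0,\dots,N\}$ that starts at $N$, jumps from $n\ge1$ to $n-1$ at rate $n-1+c$, and is absorbed at $0$. For $0<t\le1$ let $X(t)$ be its state at time $\log(1/t)$, and let $\pi_n(t)=\Pr(X(t)=n)$. Then for $1\le k\le n\le N$ and $0<\theta,\tau<1$,
\[
\Pr(X(\theta\tau)=k\mid X(\tau)=n)=\theta^c\frac{d_n}{d_k}b_{n,k}(\theta)\quad\mbox{and}\quad\int_0^1\pi_n=\frac1{N+c}.
\]
\end{lemma}
\begin{proof} Put $b_{n,n+1}=0$ and $q_k(\theta)=\theta^c(d_n/d_k)b_{n,k}(\theta)$. From $\theta b_{n,k}'=(k-1)b_{n,k}-kb_{n,k+1}$ and $kd_{k+1}=(k+c)d_k$ we get
\[
-\theta q_k'=(k+c)q_{k+1}-(k-1+c)q_k.
\]
These are the forward equations of the chain in the time variable $\log(1/\theta)$, and $q_k(1)=\delta_{nk}$. This proves the first formula. It also shows that $\pi_n(t)=t^c(d_N/d_n)b_{N,n}(t)$, so
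\[
\int_0^1\pi_n=\frac{d_N}{d_n}\binom{N-1}{n-1}\frac{\Gamma(n+c)\Gamma(N-n+1)}{\Gamma(N+c+1)}=\frac1{N+c}.\qedhere
\]
\end{proof}

\begin{theorem}\label{transfer} If $0\le\alpha\le p$, then $\|H_\mu\|_{\ell^p_\alpha}=\|M_\mu\|_{L^p_\alpha(0,1)}$ for every $\mu$.
\end{theorem}
\begin{proof} To bound $H_\mu$ above we may suppose that $M_\mu$ extends to a bounded operator $M$ on $L^p_\alpha(0,1)$. For $0<\tau<1$, the bounded operator $\Delta_\tau f(\theta)=f(\theta\tau)$ commutes with $M$ on polynomials, and hence on $L^p_\alpha(0,1)$.

Fix $x$ and $N$, and take $c=\alpha/p$ in Lemma \ref{chain}. Define the random function
\[
F_x(t)=t^{-c}d_{X(t)}x_{X(t)},
\]
with $F_x(t)=0$ when $X(t)=0$. It is a bounded random element of $L^p_\alpha(0,1)$, and
\begin{equation}\label{size}
\mathbb E\int_0^1t^\alpha|F_x(t)|^p\,dt=\frac1{N+c}\sum_{n=1}^N|d_nx_n|^p.
\end{equation}
Let $G$ be a jointly measurable version of $MF_x$, and let $1\le n\le N$. By Lemma \ref{chain},
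\[
\Delta_\tau\mathbb E\big(F_x1_{\{X(\tau)=n\}}\big)=\pi_n(\tau)\tau^{-c}d_nB_nx.
\]
Since $M$ commutes with $\Delta_\tau$ and with expectation, it follows that
\[
\mathbb E\big(G(t)1_{\{X(\tau)=n\}}\big)=\pi_n(\tau)\tau^{-c}d_n(M_\mu B_nx)(t/\tau)
\]
for almost every $t\in(0,\tau)$. Thus, for almost every $t$, this holds for all rational $\tau\in(t,1)$, and also $\mathbb E|G(t)|<\infty$. With probability one $X$ does not jump at $t$, so we may let $\tau$ decrease to $t$ and use dominated convergence to get
\begin{equation}\label{cond}
\mathbb E\big(G(t)1_{\{X(t)=n\}}\big)=\pi_n(t)t^{-c}d_n(H_\mu x)_n.
\end{equation}
Jensen's inequality on each event $\{X(t)=n\}$ now gives
\[
\sum_{n=1}^N\pi_n(t)|d_n(H_\mu x)_n|^p\le t^\alpha\,\mathbb E|G(t)|^p.
\]
Integrating in $t$ and using \eqref{size}, we find that
\[
\sum_{n=1}^Nd_n^p\big(\|M\|^p|x_n|^p-|(H_\mu x)_n|^p\big)\ge0\quad\mbox{for every }N.
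\]
As $0\le c\le1$, we have $(1+1/n)^c\le1+c/n=d_{n+1}/d_n$, so $n^\alpha/d_n^p$ is nonincreasing. Summation by parts therefore lets us replace $d_n^p$ by $n^\alpha$ in these inequalities. Hence $\|H_\mu\|_{\ell^p_\alpha}\le\|M\|$.

For the opposite inequality, take a polynomial $f(t)=\sum a_jt^j$. Let $x_n=\sum a_jj!N^{-j}e^{(j)}_n$ for $n\le N$ and $x_n=0$ for $n>N$. By \eqref{eigen}, uniformly for $n\le N$,
\[
x_n=f(n/N)+O(1/N)\quad\mbox{and}\quad(H_\mu x)_n=M_\mu f(n/N)+O(1/N).
\]
Multiply $\sum_{n\le N}n^\alpha|(H_\mu x)_n|^p\le\|H_\mu\|^p\sum_{n\le N}n^\alpha|x_n|^p$ by $N^{-1-\alpha}$ and let $N\to\infty$. The result is $\|M_\mu f\|\le\|H_\mu\|\,\|f\|$.
\end{proof}

\begin{corollary} If $0\le\alpha<p-1$, then $\|\varphi(C)\|_{\ell^p_\alpha}=\|\varphi(P)\|_{L^p_\alpha(0,\infty)}$ for every complex polynomial $\varphi$.
\end{corollary}
\begin{proof} The values of $\varphi(P)f$ on $(0,T)$ depend only on those of $f$ there, and by scaling, the norm of $\varphi(P)$ on $L^p_\alpha(0,T)$ does not depend on $T$. Let $T\to\infty$ and apply Theorem \ref{transfer}.
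\end{proof}

The construction also carries over inequalities that hold only for monotone functions.

\begin{corollary}\label{cone} Let $M_\mu$ be bounded on $L^p(0,1)$. If $\|M_\mu f\|_p\le K\|f\|_p$ for all nonnegative, nonincreasing $f$, then $\|H_\mu x\|_p\le K\|x\|_p$ for all nonnegative, nonincreasing $x\in\ell^p$. The same is true of the transposes, acting on $L^{p'}(0,1)$ and $\ell^{p'}$.
\end{corollary}
\begin{proof} When $c=0$, $X$ is a nondecreasing function of $t$ that never vanishes, so $F_x$ is nonnegative and nonincreasing whenever $x$ is. By \eqref{cond}, for any $x$ and $w$,
\[
\sum_{n=1}^N(H_\mu x)_nw_n=N\,\mathbb E\int_0^1(M_\mu F_x)F_w=N\,\mathbb E\int_0^1F_x(M_\mu^TF_w).
\]
Apply the hypothesis to $F_x$ for the first statement and to $F_w$ for the second. In each case H\"older's inequality and \eqref{size} bound the modulus of the sum by $K\|x\|_p\|w\|_{p'}$. Let $N\to\infty$ and use duality.
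\end{proof}

For example, for exponents greater than $1$, the inequality for $C^T-I$ in \cite[Theorem 3.1]{BG} follows at once from its continuous form, quoted in \cite[Theorem 1.5]{BG}. In \cite{BG} that step is made with a matrix built for the purpose.

The range of $\alpha$ in Theorem \ref{transfer} cannot be enlarged.

\begin{theorem}\label{range} If $-1<\alpha<0$ or $\alpha>p$, then there is a $\theta\in(0,1)$ such that $\|H_\mu\|_{\ell^p_\alpha}>\|M_\mu\|_{L^p_\alpha(0,1)}$ for $\mu_j=\theta^j$.
\end{theorem}
\begin{proof} For this $\mu$ we have $(H_\mu x)_n=B_nx(\theta)$, and $M_\mu=\Delta_\theta$ has norm $\theta^{-(1+\alpha)/p}$. Suppose no such $\theta$ exists. Then, for each positive sequence $x$ and each $N$, the function $\theta^{1+\alpha}\sum_{n\le N}n^\alpha(B_nx(\theta))^p$ takes its maximum over $(0,1]$ at $\theta=1$. Its derivative there is nonnegative. With $c=\alpha/p$ and $x_0=0$, this says that
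\[
\sum_{n=1}^Nn^\alpha x_n^{p-1}\big((c+1/p)x_n+(n-1)(x_n-x_{n-1})\big)\ge0.
\]
Take $x_n=n^{-c}r^{n/p}$, where $0<r<1$, and let $N\to\infty$ to get
\[
\sum_{n=1}^\infty(n+c-1/p')r^n-r^{1/p'}\sum_{n=1}^\infty n(1+1/n)^cr^n\ge0.
\]
Now $n(1+1/n)^c=n+c+c(c-1)/(2n)+O(n^{-2})$ and $1-r^{1/p'}=(1-r)/p'+O((1-r)^2)$. So, as $r\to1$, the left-hand side is $\frac12c(c-1)\log(1-r)+O(1)$. This tends to $-\infty$ because $c(c-1)>0$, a contradiction.
\end{proof}

We turn to explicit norms. From here on $\alpha<p-1$, so $\gamma=1-(1+\alpha)/p>0$.

\begin{definition}\label{Kdef} Let $\mathbb F=\mathbb R$ if $\lambda$ is real and $\mathbb F=\mathbb C$ otherwise. Define $K_\lambda\ge0$ by
\[
K_\lambda^p=\sup\frac{(\re v-\gamma)|1-\lambda u|^p+(\gamma-\re u)|1-\lambda v|^p}{(\re v-\gamma)|u|^p+(\gamma-\re u)|v|^p},
\]
where the supremum is over all $u,v\in\mathbb F$ with $\re u<\gamma<\re v$.
\end{definition}

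The quotient is $\mathbb E|1-\lambda U|^p/\mathbb E|U|^p$ for a two-valued random variable $U$ with $\re\mathbb EU=\gamma$, so $K_\lambda\le1/\gamma+|\lambda|$. Letting $v\to+\infty$ and $v\to\gamma$ shows that $K_\lambda\ge\max(|\lambda|,|1/\gamma-\lambda|)$.

\begin{lemma}\label{line} Let $K>K_\lambda$ and $g(u)=K^p|u|^p-|1-\lambda u|^p$. There is a $D>0$ such that
\[
g(u)\ge L(u):=pD(\re u-\gamma)\quad\mbox{for all }u\in\mathbb F.
\]
If $\lambda=1$, then $D$ may be chosen so that equality holds at some $u_0<\gamma$.
\end{lemma}
\begin{proof} Let $pD$ be the supremum of $-g(u)/(\gamma-\re u)$ over $\re u<\gamma$. It is positive since $g(0)=-1$. If $\re u<\gamma<\re v$, then $(\re v-\gamma)g(u)+(\gamma-\re u)g(v)\ge0$, so $pD\le g(v)/(\re v-\gamma)$. This proves the inequality when $\re u\ne\gamma$, and continuity does the rest. If $\lambda=1$, then $K>\max(1,|1/\gamma-1|)$. So $g$ is positive near $-\infty$ and near $\gamma$, and the supremum is attained.
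\end{proof}

\begin{theorem}\label{nonneg} If $0\le\alpha<p-1$ and $\lambda\in\mathbb C$, then $\|C-\lambda I\|_{\ell^p_\alpha}\le K_\lambda$.
\end{theorem}
\begin{proof} Let $K>K_\lambda$, let $f$ be a nonzero polynomial over $\mathbb F$, and set $y=Py_0$ with $y_0=f$, so that $ty'=f-y$. Away from the zeros of $y$, Lemma \ref{line} with $u=f/y$ gives
\[
t^\alpha\big(K^p|f|^p-|y-\lambda f|^p\big)\ge pDt^\alpha|y|^p\big(\re(f/y)-\gamma\big)=D\big(t^{1+\alpha}|y|^p\big)'.
\]
The integral of the right-hand side over $(0,1)$ is $D|y(1)|^p\ge0$. So $P-\lambda I$ has norm at most $K$ on $L^p_\alpha(0,1)$, and Theorem \ref{transfer} applies.
\end{proof}

Next we take up negative $\alpha$. Until the end of Theorem \ref{small}, we fix $\alpha<0$, $\lambda=1$ and $K>K_1$, take $g$, $D$, $L$ and $u_0$ from Lemma \ref{line}, and set
\[
s=-\alpha/(p-1)>0,\quad\mbox{so that}\quad p\gamma=(p-1)(1+s).
\]
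Let $x$ be a real sequence and $y=Cx$. To prove $\|C-I\|_{\ell^p_\alpha}\le K$ it is enough to find $\Phi_n\ge0$, with $\Phi_0=0$, such that
\begin{equation}\label{tele}
\Phi_n-\Phi_{n-1}\le n^\alpha\big(K^p|x_n|^p-|y_n-x_n|^p\big),\quad n=1,2,\dots.
\end{equation}
We take $\Phi_n$ to be a multiple of $|y_n|^p$. By homogeneity and continuity, it then suffices to check \eqref{tele} when $y_n=1$. For $n\ge2$ this means that $x_n=u$ and $(n-1)y_{n-1}=n-u$ for some $u\in\mathbb R$. The multiple we use depends on whether $p\ge2$ or $p<2$. In the first case it involves the sums $S_n=\sum_{k=1}^nk^s$.

\begin{lemma}\label{sums} If $n\ge2$, then $n\log(S_n/S_{n-1})\ge1+s$.
\end{lemma}
\begin{proof} If $s\le1$, the trapezoidal rule for the concave function $t^s$ gives $S_{n-1}+S_n\le2n^{1+s}/(1+s)$. Hence $\log(S_n/S_{n-1})\ge2n^s/(S_{n-1}+S_n)\ge(1+s)/n$.

If $s>1$, let $J_k=\int_{k-1/2}^{k+1/2}t^s\,dt$. By convexity, $J_k/k^s=\int_{-1/2}^{1/2}(1+t/k)^s\,dt$ decreases with $k$. Therefore
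\[
\frac{S_n}{S_{n-1}}=1+\frac{n^s}{S_{n-1}}\ge1+\frac{J_n}{J_1+\dots+J_{n-1}}\ge\Big(\frac{n+1/2}{n-1/2}\Big)^{1+s}\ge e^{(1+s)/n}.\qedhere
\]
\end{proof}

\begin{theorem}\label{large} If $p\ge2$ and $\alpha<0$, then $\|C-I\|_{\ell^p_\alpha}\le K_1$.
\end{theorem}
\begin{proof} Let $c=D(1+s)^{1-p}$. Then $L(1+s)=c(1+s)^p$, and $g(1+s)\ge L(1+s)$ becomes
\begin{equation}\label{Kc}
K^p\ge c+\big(s/(1+s)\big)^p.
\end{equation}
We prove \eqref{tele} with $\Phi_n=cS_n^{1-p}|ny_n|^p$. For $n=1$ it follows from \eqref{Kc}. For $n\ge2$ it says that $\psi\le g$ on $\mathbb R$, where $\psi$ is the concave function
\[
\psi(u)=A-B|n-u|^p,\quad A=cn^p(n^s/S_n)^{p-1},\quad B=c(n^s/S_{n-1})^{p-1}.
\]
H\"older's inequality gives $n^pS_n^{1-p}\le|n-u|^pS_{n-1}^{1-p}+|u|^pn^{s(1-p)}$, that is, $\psi(u)\le c|u|^p$, with equality at $u_n=n^{1+s}/S_n$. Note that $S_{n-1}\le n^{1+s}/(1+s)\le S_n$, so $u_n\le1+s$. We consider four ranges of $u$.

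If $1\le u\le1+s$, then \eqref{Kc} gives $g(u)=u^p(K^p-(1-1/u)^p)\ge cu^p\ge\psi(u)$.

If $u\ge1+s$, then $\psi'(u)\le\psi'(u_n)=pcu_n^{p-1}\le pD$. Since $\psi(1+s)\le c(1+s)^p=L(1+s)$, we have $\psi(u)\le L(u)\le g(u)$.

If $u\le0$, then $\psi'(u)\ge\psi'(0)=pc(n^{1+s}/S_{n-1})^{p-1}\ge pD$. By H\"older's inequality and Lemma \ref{sums},
\[
-\psi(0)=c(p-1)n^pn^{s(p-1)}\int_{S_{n-1}}^{S_n}\frac{dt}{t^p}\ge c(p-1)\Big(n\log\frac{S_n}{S_{n-1}}\Big)^p\ge pD\gamma.
\]
Thus $\psi(0)\le L(0)$, and again $\psi(u)\le L(u)\le g(u)$.

For $0<u<1$ we must show that $u^{-p}((1-u)^p+\psi(u))\le K^p$. This is known at $u=1$, so it is enough to show that the left-hand side is nondecreasing on $(0,1]$. Its derivative has the sign of $nB(n-u)^{p-1}-A-(1-u)^{p-1}$, so we need
\[
\big(A+(1-u)^{p-1}\big)^{1/(p-1)}\le(nB)^{1/(p-1)}(n-u).
\]
As $p-1\ge1$, the left-hand side is convex on $[0,1]$, and only the endpoints have to be checked. At $u=0$ the inequality is $\psi(0)\le-1=g(0)$, which was just proved. At $u=1$ it is $S_{n-1}/(n-1)\le S_n/n$, which holds because $k^s$ increases with $k$. This proves \eqref{tele}. Now let $K$ decrease to $K_1$.
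\end{proof}

When $p<2$ we need more information about $D$.

\begin{lemma}\label{aboutD} Let $1<p<2$ and $b=1-u_0$. Then $b>\max(0,1-\gamma)$, $b^{p-1}=(p-1)D(b+s)$, and $D\le K^p$.
\end{lemma}
\begin{proof} At $u_0$ we have $g=L$ and $g'=pD$. The identity $ug'(u)/p-g(u)=\sgn(1-u)|1-u|^{p-1}$ therefore gives $\sgn(b)|b|^{p-1}=(p-1)D(1+s-u_0)$. This is positive because $u_0<\gamma<1+s$, and the first two statements follow. By concavity of $t^{p-1}$,
\[
(1+b)^p-|1-b|^p=p\int_{|1-b|}^{1+b}t^{p-1}\,dt\le2p\min(1,b)\max(1,b)^{p-1}\le2pb.
\]
Hence $0\le(g-L)(1+b)-(g-L)(1-b)\le2pb(K^p-D)$.
\end{proof}

This time we treat $h=1/n$ as a continuous variable. For $u\in\mathbb R$ and $0<h<1$ let
\[
\Psi(u,h)=\frac1h\Big(1-\frac{|1-hu|^p}{(1-h)^{p\gamma}}\Big).
\]
Observe that $D\Psi(u,h)\to L(u)$ as $h\to0$. When $hu<1$, put
\[
\theta=1-h,\quad Y=\frac{1-hu}\theta,\quad W=(\theta^{-s}Y)^{p-1},\quad R=\frac{1-W}{(p-1)h}.
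\]
Then $Y,W>0$ and $\theta(u-Y)=u-1$. A direct calculation gives
\begin{equation}\label{derivs}
\Psi=uW+(p-1)R,\quad\partial_u\Psi=pW,\quad\frac{h\,\partial_h\Psi}{p-1}=W\big(u-(1+s)Y\big)-R.
\end{equation}

\begin{lemma}\label{rise} Let $1<p<2$, $0<h\le\frac12$ and $hu<1$, and suppose $\partial_h\Psi(u,h)\ge0$.
\begin{enumerate}
\item[(a)] If $u\le1$, then $u>\frac12$ and $\theta R\le\log u$.
\item[(b)] If $R>0$, then $\theta R\le W(u-1)$ and $R<s+1/(2p)$.
\end{enumerate}
\end{lemma}
\begin{proof} By \eqref{derivs}, the hypothesis is
\begin{equation}\label{hyp}
R\le W\big(u-(1+s)Y\big).
\end{equation}

(a) Let $t=1-u\ge0$, $m=\theta/h$ and $\Lambda=m(\log W)/(p-1)$. From \eqref{hyp} and $1-1/W\le\log W\le W-1$ we get
\[
t+s\theta Y\le-\theta R/W\le\Lambda\le-\theta R.
\]
Since $Y=1+t/m$, we have $t-m\log Y=\int_0^t\frac{\xi\,d\xi}{m+\xi}\ge t^2/(2mY)$. By the trapezoidal rule, $m\log(1/\theta)=m\int_m^{m+1}d\xi/\xi\le1-h/2$. Thus
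\[
t+s\theta Y\le\Lambda\le t-t^2/(2mY)+s(1-h/2).
\]
As $\theta Y=1-h+ht$, this simplifies to $t^2\le s\theta Y(1-2t)$. So $t<\frac12$, and
\[
-\theta R\ge t+s\theta Y\ge t+\frac{t^2}{1-t}=\frac t{1-t}\ge-\log u.
\]

(b) By \eqref{hyp}, $\theta R\le W\theta(u-Y)=W(u-1)$. Next, multiply \eqref{hyp} by $h$ and use $hu=1-\theta Y$ to get
\[
1-phR=W-hR\ge WY(1+sh)=\big(1-(p-1)hR\big)^{p'}(1-h)^s(1+sh).
\]
In particular $phR<1$. After taking logarithms, the inequality may be written as
\begin{equation}\label{ints}
\int_0^h\frac{pR^2\xi\,d\xi}{(1-pR\xi)(1-(p-1)R\xi)}\le\int_0^h\frac{s(1+s)\xi\,d\xi}{(1-\xi)(1+s\xi)}.
\end{equation}
Suppose $R\ge s+1/(2p)$. Then $pR\ge s+\frac12$ and $pR^2\ge s(1+s)+\frac18$. The concave function
\[
Q(\xi)=pR^2(1-\xi)(1+s\xi)-s(1+s)(1-pR\xi)
\]
has $Q(0)>0$ and $4Q(\frac12)\ge\frac18(2+s)-(1+s)s(1-3s)>0$, since $s(1-3s)\le\frac1{12}$. So $Q>0$ on $[0,\frac12]$. This makes the left integrand in \eqref{ints} strictly larger than the right one on $(0,h]$, which is impossible.
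\end{proof}

\begin{theorem}\label{small} If $1<p<2$ and $\alpha<0$, then $\|C-I\|_{\ell^p_\alpha}\le K_1$.
\end{theorem}
\begin{proof} We prove \eqref{tele} with $\Phi_n=Dn^{1+\alpha}|y_n|^p$ for $n\ge1$. For $n=1$ it is the inequality $D\le K^p$ of Lemma \ref{aboutD}. For $n\ge2$ it is the case $h=1/n$ of
\begin{equation}\label{goal}
D\Psi(u,h)\le g(u),\quad u\in\mathbb R,\ 0<h\le\tfrac12.
\end{equation}
If $u\le\frac12$, Lemma \ref{rise}(a) shows that $\Psi$ decreases with $h$, so $D\Psi(u,h)\le L(u)\le g(u)$.

For $u\ge\frac12$, put $r=1/u$. Then \eqref{goal} says that
\[
\chi(r,h)=|1-r|^p+\frac Dh\Big(r^p-\frac{|r-h|^p}{(1-h)^{p\gamma}}\Big)
\]
is at most $K^p$. The second term is a difference quotient of a continuously differentiable function, so $\chi$ extends continuously to $[0,2]\times[0,\frac12]$. We already know that $\chi\le K^p$ when $h=0$ and when $r=2$. Also $\chi(0,h)\le1<K^p$.

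Suppose the maximum, $\kappa$, of $\chi$ exceeds $K^p$. It is attained at a point with $0<r<2$ and $0<h\le\frac12$. At the corresponding $(u,h)$ we have $\partial_h\Psi\ge0$ and
\[
\kappa u^p=|u-1|^p+D\Psi,\qquad\kappa u^{p-1}=\sgn(u-1)|u-1|^{p-1}+\tfrac Dp\,\partial_u\Psi.
\]
Since $\kappa>1$, the second equation forces $\partial_u\Psi>0$, so $hu<1$ and \eqref{derivs} applies. Multiply the second equation by $u$ and subtract the first, then substitute the result back into the second. This gives
\begin{equation}\label{crit}
\sgn(u-1)|u-1|^{p-1}=(p-1)DR,\qquad\kappa u^{p-1}=D\big(1+(p-1)\theta R\big).
\end{equation}
Because $\kappa>K^p\ge D$, it follows that
\[
\theta R>\frac{u^{p-1}-1}{p-1}\ge\log u.
\]
By Lemma \ref{rise}(a), $v=u-1$ is positive, and then so is $R$. Jensen's and Bernoulli's inequalities give
\[
\theta R>\int_0^v(1+\xi)^{p-2}\,d\xi\ge\frac v{(1+v/2)^{2-p}}\ge\frac v{1+(2-p)v/2}.
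\]
On the other hand, Lemma \ref{rise}(b) gives $\theta R\le(1-(p-1)hR)v$, that is,
\[
\theta R\le\frac v{1+(p-1)hv/\theta}.
\]
Comparing the two, we find $(p-1)h/\theta<(2-p)/2$, or equivalently $(p-1)/\theta<p/2$. We also have $v\ge\theta R$. By \eqref{crit} and Lemma \ref{aboutD},
\[
R=(b+s)(v/b)^{p-1}\ge(b+s)(\theta R/b)^{p-1}.
\]
The inequality of arithmetic and geometric means now yields
\[
b+s\le R^{2-p}(b/\theta)^{p-1}\le(2-p)R+pb/2.
\]
Finally, $1/(2-p)\ge p$ and $b>1-\gamma=(1-(p-1)s)/p$, so
\[
R\ge\frac s{2-p}+\frac b2\ge ps+\frac{1-(p-1)s}{2p}\ge s+\frac1{2p}.
\]
This contradicts Lemma \ref{rise}(b) and proves \eqref{goal}. Now let $K$ decrease to $K_1$.
\end{proof}

One family of test sequences shows that all three upper bounds are best possible.

\begin{theorem}\label{main} Let $1<p<\infty$. If $\alpha<p-1$, then $\|C-I\|_{\ell^p_\alpha}=K_1$. If $0\le\alpha<p-1$, then $\|C-\lambda I\|_{\ell^p_\alpha}=K_\lambda$ for every $\lambda\in\mathbb C$.
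\end{theorem}
\begin{proof} In view of Theorems \ref{nonneg}, \ref{large} and \ref{small}, it remains to show that $\|C-\lambda I\|_{\ell^p_\alpha}\ge K_\lambda$. Fix $u$ and $v$ as in Definition \ref{Kdef}. Given $N$, set $w_n=v$ for $n\le N$ and $w_n=u$ for $n>N$. Let $y_n=(n/N)^{w_n-1}$, and let $x$ be the sequence with $Cx=y$. Then $x_1=y_1$, and for $n\ge2$,
\[
x_n/y_n=n\big(1-(1-1/n)^{w_n}\big)=w_n+O(1/n),
\]
uniformly in $N$. The numbers
\[
\omega_n=N^{-1-\alpha}n^\alpha|y_n|^p=N^{-1}(n/N)^{p(\re w_n-\gamma)-1}
\]
tend to $0$ for each fixed $n$ as $N\to\infty$. Comparison with integrals gives
\[
\sum_{n\le N}\omega_n\to\frac1{p(\re v-\gamma)}\quad\mbox{and}\quad\sum_{n>N}\omega_n\to\frac1{p(\gamma-\re u)}.
\]
Consequently,
\[
\frac{\sum n^\alpha|y_n-\lambda x_n|^p}{\sum n^\alpha|x_n|^p}=\frac{\sum\omega_n|1-\lambda x_n/y_n|^p}{\sum\omega_n|x_n/y_n|^p}
\]
tends to the quotient in Definition \ref{Kdef}. Take the supremum over $u$ and $v$.
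\end{proof}

Here is a case in which the supremum has a closed form. At $\alpha=0$ it gives Jameson's constant, $3^{1/4}$.

\begin{corollary}\label{four} If $\alpha\le1$, then
\[
\|C-I\|_{\ell^4_\alpha}=\bigg(\frac{3+\sqrt{8+(1-\alpha)^2}}{2-\alpha}\bigg)^{1/4}.
\]
\end{corollary}
\begin{proof} Let $k>1$ be the fraction in parentheses. It solves $(2-\alpha)k^2-6k+\alpha=0$, that is, $4\gamma=1+2/(k-1)+4/(k+1)$. Since $4\gamma\ge2$, we have $k\le3+2\sqrt2$, so $\sigma=k+1/k$ lies in $(2,6]$. Expanding both sides verifies that
\[
ku^4-(1-u)^4-\frac{4k(k+1)}{(k-1)^2}(u-\gamma)=\frac{\big(((k-1)u+1)^2-3k\big)^2}{(k-1)^3}.
\]
The right-hand side is nonnegative, so $K_1^4\le k$. Equality holds if its zeros, $(-1\pm\sqrt{3k})/(k-1)$, lie on opposite sides of $\gamma$. One zero is negative. The other exceeds $\gamma$ exactly when $k^2+10k+1<4(k+1)\sqrt{3k}$, or $(\sigma+10)^2<48(\sigma+2)$, and this is true for $2\le\sigma\le6$.
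\end{proof}

For $\alpha=0$, the reduction of \eqref{formula} to the values $1/(p-1)$ and $m_p^{-1/p}$ can be read off from \cite[(1.2)]{S17} and the closing remark of \cite{Sin}. For general $\alpha$, Theorem \ref{main} and \cite[Theorem 2.1]{S20} show that $\|C-I\|_{\ell^p_\alpha}=\|P-I\|_{L^p_\alpha(0,\infty)}$ whenever $\alpha<p-1$. The statement about general $\lambda$ does not extend to this whole range: If $\alpha\le-1$, then $K_0=1/\gamma\le1$, while the first unit vector shows that $\|C\|_{\ell^p_\alpha}>1$.

\begin{thebibliography}{99}

\bibitem{BDS} S. Barza, B. M. Demissie, and G. Sinnamon, \emph{End-point norm estimates for Ces\`aro and Copson operators}, arXiv:2211.01988 (2022).

\bibitem{BG} A. Ben Said and A. Gogatishvili, \emph{A solution to a conjecture on the norm of the Copson operator minus the Identity for monotone sequences}, arXiv:2609.23035 (2026).

\bibitem{GB} G. Bennett, \emph{Factorizing the classical inequalities}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~576.

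\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series in Mathematics, vol.~31, Amer. Math. Soc., Providence, RI, 1977.

\bibitem{E} K. Endl, \emph{Untersuchungen \"uber Momentenprobleme bei Verfahren vom Hausdorffschen Typus}, Math. Ann. \textbf{139} (1960), 403--432.

\bibitem{F} G. Fendler, \emph{Dilations of one parameter semigroups of positive contractions on $L^p$ spaces}, Canad. J. Math. \textbf{49} (1997), 736--748.

\bibitem{H} G. H. Hardy, \emph{An inequality for Hausdorff means}, J. London Math. Soc. \textbf{18} (1943), 46--50.

\bibitem{J} G. J. O. Jameson, \emph{The $\ell_p$-norm of $C-I$, where $C$ is the Ces\`aro operator}, Math. Inequal. Appl. \textbf{24} (2021), 551--557.

\bibitem{SW} A. L. Shields and L. J. Wallen, \emph{The commutants of certain Hilbert space operators}, Indiana Univ. Math. J. \textbf{20} (1971), 777--788.

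\bibitem{Sin} G. Sinnamon, \emph{Norm of the discrete Ces\`aro operator minus identity}, arXiv:2105.14200 (2021).

\bibitem{S17} M. Strzelecki, \emph{The $L^p$-norms of the Beurling-Ahlfors transform on radial functions}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 73--93.

\bibitem{S20} M. Strzelecki, \emph{Hardy's operator minus identity and power weights}, J. Funct. Anal. \textbf{279} (2020), 108532.

\end{thebibliography}

\end{document}
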